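\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sm}{\mathfrak o}
\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\tN}{\tilde N}
\newcommand{\one}{\mathbf 1}

\title{Permuting Longitudinal Data When the Number of Contrasts\\ Grows With the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich, Brunner and Pauly showed that the Wald-type statistic in a split plot design can be calibrated by permuting all observations, if the dimension is fixed and fourth moments exist. We determine its permutation distribution and its null distribution when the number $f$ of contrasts may be proportional to the smallest sample size $n$. The test remains valid for $f=o(n^{2/3})$, and under heteroscedasticity this range is sharp. For factorial hypotheses with a common covariance matrix it is valid up to proportional growth, where the level of the $\chi^2$-test can tend to one. We then give a corrected statistic whose permutation test is valid up to proportional growth for arbitrary covariance matrices. The permutation limit requires only uniformly integrable third moments, and the exponent three cannot be lowered.
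\end{abstract}

\section{Motivation and Introduction}

In longitudinal experiments the number of contrasts under test is often not small compared with the number of subjects. With three groups and eight time points, the group $\times$ time interaction already has $f=14$ degrees of freedom. The Wald-type statistic (WTS) allows for unequal covariance matrices and non-normal data, but its $\chi^2_f$ approximation is useless in such designs.

Friedrich, Brunner and Pauly \cite{FBP} take critical values from the Wald-type permutation statistic (WTPS), obtained by permuting all univariate observations across subjects and time points. Their Theorem~3.1 states that the permutation distribution tends to $\chi^2_f$. It assumes a fixed number of time points, finite fourth moments and group sizes of equal order. Since the two calibrations then have the same limit, the theorem cannot tell them apart. Their simulations do, as Table~\ref{tab} shows.

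\begin{table}[h]
\centering
\caption{\it Type-I error rates reported in \cite{FBP} for the interaction hypothesis with $f=14$, normal data and nominal level $0.05$.}\label{tab}
\medskip
\begin{tabular}{llcc}\hline
Covariance matrices & Sample sizes & WTS & WTPS\\ \hline
equal & $(15,15,15)$ & 0.366 & 0.051\\
equal & $(30,20,10)$ & 0.432 & 0.051\\
unequal & $(30,20,10)$ & 0.465 & 0.065\\
unequal & $(10,20,30)$ & 0.393 & 0.037\\ \hline
\end{tabular}
\end{table}

We extend the theorem to hypotheses whose rank grows as fast as the sample sizes, without any balance condition. The extension shows when permuting succeeds although the $\chi^2$ approximation fails, when permuting fails too, and how to repair it.

Studentized permutation tests for non-exchangeable data have been studied in fixed dimension by Janssen \cite{Ja}, Pauly, Brunner and Konietschke \cite{PBK} and Chung and Romano \cite{CR}, among others. High-dimensional procedures such as those of Sattler and Pauly \cite{SP} and Wang and Xu \cite{WX} do not invert the covariance estimator, and so give up affine invariance. For Hotelling's one- and two-sample statistics in fixed dimension, sharp error bounds are due to Liu, Shao, Shi and Xu \cite{LSSX}. The exponent $2/3$ is familiar from $\chi^2$ approximations of likelihood ratio tests \cite{HMZX}. Many restrictions in heteroscedastic regression are treated in \cite{AS}.

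The closest results are those of Pan and Zhou \cite{PZ} and Li, Pan and Zhou \cite{LPZ}. They prove asymptotic normality of the one-sample Hotelling statistic in proportional dimension for a data matrix with i.i.d.\ entries. In that setting \cite{LPZ} needs only a tail condition of order $5/2$, which is weaker than ours. These papers treat neither several heteroscedastic groups nor permutation distributions. For randomly shuffled matrices, limiting spectral distributions are known \cite{Ch,ACW}, but a test requires the fluctuations as well.

Section~\ref{mod} introduces the model, the corrected statistic and the null distributions. Section~\ref{perm} contains the permutation theorem, and Section~\ref{sharp} shows that the exponents are sharp. A discussion follows in Section~\ref{dis}. All proofs are collected in Section~\ref{proofs}.

\section{Statistical Model, Hypotheses and Statistics}\label{mod}

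\subsection{Statistical Model and Hypotheses}

Consider independent vectors $Y_{ik}\in\mathbb R^{t_i}$, $i=1,\dots,a$, $k=1,\dots,n_i$. Within group $i$ they are identically distributed, with mean $\mu_i$ and covariance matrix $V_i>0$. Put $n=\min_i n_i$, $N=\sum_i n_i$ and $\tN=\sum_i n_it_i$. The number $a$ is fixed, while everything else may depend on $N$.

We test $H_0:H\mu=\sum_iH_i\mu_i=0$, where $H=(H_1,\dots,H_a)$ satisfies $H\one=0$. After deleting redundant rows, $H$ has full row rank $f\ge1$. Let
\[
r_i=\rank H_i,\qquad W_i=H_iV_iH_i'/n_i .
\]
Choose an $f\times r_i$ matrix $L_i$ with $L_iL_i'=W_i$ and write $H_i(Y_{ik}-\mu_i)=\sqrt{n_i}\,L_i\xi_{ik}$. Then $\xi_{ik}$ has mean $0$ and covariance matrix $I$. Let $z_1,\dots,z_{\tN}$ be the pooled univariate observations, standardized to empirical mean $0$ and empirical second moment $1$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The assumptions are as follows.

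\begin{itemize}
\item[(1)] $n\to\infty$, $f=O(n)$, and $r_i\le\gamma n_i$ for a constant $\gamma<1$.
\item[(2)] For some $\ell=o(f^{-1/2})$, each $\xi=\xi_{i1}$ can be written as $\xi^\circ+\xi^\sharp$ with
\[
\|E\xi^\sharp\xi^{\sharp\prime}\|\le\ell,\qquad \Var(\xi^{\circ\prime}A\xi^\circ)\le n\ell\,\|A\|_F^2\quad\text{for all }A.
\]
\item[(3)] $\displaystyle \hat\ell:=\frac1{\tN}\sum_{s=1}^{\tN}\min\Big(z_s^2,\frac{z_s^4}{n}\Big)=o_P(f^{-1/2})$.
\end{itemize}
Assumption (2) is used only for the null distribution and (3) only for the permutation distribution. The numbers $t_i$ are unrestricted.

\begin{remark}\label{suff}
Under (1), each of the following implies (2).
\begin{itemize}
\item[(a)] $Y_{ik}-\mu_i$ is a linear image of independent standardized variables whose third absolute powers are uniformly integrable. Truncate these variables at $\sqrt n$ and center them to get $\ell=o(n^{-1/2})$.
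\item[(b)] The dependence is arbitrary, $E(u'\xi)^4\le C$ for all unit vectors $u$, and $f=o(n^{2/3})$. Indeed, $\Var(\xi'A\xi)\le C\|A\|_1^2\le Cf\|A\|_F^2$ for symmetric $A$.
\item[(c)] $f$ is bounded and the $|\xi|^2$ are uniformly integrable. Truncate $\xi$ at norm $n^{1/8}$.
\end{itemize}
Assumption (3) holds, whatever the dependence within subjects, if the $|Y_{iks}|^3$ are uniformly integrable and the $\Var Y_{iks}$ are bounded away from zero. For then the pooled mean and the reciprocal pooled variance are $O_P(1)$, and $E\min(Y_{iks}^2,Y_{iks}^4/n)=o(n^{-1/2})$ uniformly. For bounded $f$, squares may replace cubes.
\end{remark}

\subsection{Statistics and Asymptotics}

Let $\bar Y$ be the vector of group means and $\hat V_i$ the sample covariance matrices. Put $\hat W_i=H_i\hat V_iH_i'/n_i$ and $\hat W=\sum_i\hat W_i$. The WTS is
\[
Q_N=(H\bar Y)'\,\hat W^+H\bar Y .
\]
Its distribution depends on how the $f$ degrees of freedom are shared among the groups. Define $d_i\in[0,r_i]$ by the equations
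\begin{equation}\label{fp}
d_i=\tr A_i,\qquad A_i=\Big(\sum_jW_j/x_j\Big)^{-1}W_i/x_i,\qquad x_i=\frac1{1-d_i/n_i}.
\end{equation}
Systems of this type are standard in random matrix theory \cite{WCDS}. The solution is unique, and $\sum_id_i=f$. Define the $a\times a$ matrices
\[
\cL=\diag(d_i)-(\tr A_iA_j)_{i,j},\qquad D=\diag(x_i/n_i),\qquad \tau=\diag(d_i)-\cL(I+D\cL)^{-1},
\]
and put
\begin{equation}\label{mv}
m=\sum_ix_id_i,\qquad v=\sum_{i,j}x_i^2x_j^2\tau_{ij}-\sum_i\frac{x_i^4d_i^2}{n_i}.
\end{equation}
We shall see that $v$ is of exact order $f$. Let $G_V$ be the distribution function of
\[
m+\sqrt{v/f}\;(\chi^2_f-f).
\]
We write $m_V,v_V$ to show the dependence on $V_1,\dots,V_a$, and $m_I,v_I,G_I$ when all $V_i$ are identity matrices. For $a=1$ we have $m=f/(1-f/n)$ and $v=f/(1-f/n)^3$, in agreement with \cite{PZ}.

No equation has to be solved to estimate $m$ and $v$. Let $\hat m$ and $\hat v$ be given by \eqref{mv} with
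\[
\hat d_i=\tr\hat W^+\hat W_i,\qquad \hat\tau_{ij}=\tr\hat W^+\hat W_i\hat W^+\hat W_j,\qquad \hat x_i=(1-\hat d_i/n_i)^{-1}.
\]
The \emph{corrected Wald-type statistic} is
\[
Q^c_N=f+\sqrt{f/\hat v}\;(Q_N-\hat m),
\]
with $Q_N^c=0$ if $\hat W=0$. Traces of the same kind occur in Johansen's fixed-dimension correction \cite{Jo}.

\begin{theorem}\label{null}
Under (1), (2) and $H_0$,
\[
\sup_u|P(Q_N\le u)-G_V(u)|\to0,\qquad \sup_u|P(Q_N^c\le u)-P(\chi^2_f\le u)|\to0 .
\]
\end{theorem}

\section{The Permutation Procedure}\label{perm}

As in \cite{FBP}, permute all $\tN$ univariate observations uniformly at random. Let $Q_N^\pi$ and $Q_N^{c,\pi}$ be the two statistics computed from the permuted data, with $\hat m$ and $\hat v$ recomputed as well. The following theorem is our main result.

\begin{theorem}\label{main}
Under (1) and (3), whether or not $H_0$ holds,
\[
\sup_u|P(Q_N^\pi\le u\mid Y)-G_I(u)|\to0,\qquad \sup_u|P(Q_N^{c,\pi}\le u\mid Y)-P(\chi^2_f\le u)|\to0
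\]
in probability.
\end{theorem}

A permutation test rejects when the statistic exceeds the $(1-\alpha)$-quantile of its permutation distribution. We call it \emph{valid} if, under $H_0$, the uniform distance between the permutation and null distribution functions tends to zero in probability. Its level then tends to $\alpha$ for every $\alpha\in(0,1)$.

\begin{corollary}\label{cor}
Assume (1)--(3).
\begin{itemize}
\item[(a)] The permutation test based on $Q_N^c$ is valid.
\item[(b)] The permutation test based on $Q_N$ is valid if and only if
\[
m_V-m_I=o(\sqrt f)\quad\text{and}\quad v_V/v_I\to1 .
\]
\item[(c)] The condition in (b) holds if $f=o(n^{2/3})$. It holds throughout the range (1) if $H=H_W\otimes H_S$ is a product of a whole-plot and a sub-plot matrix and $H_SV_iH_S'$ does not depend on $i$. This includes every one-sample design.
\item[(d)] If $f/N^{2/3}\to\infty$, the level of the test that compares $Q_N$ with a $\chi_f^2$-quantile tends to one.
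\end{itemize}
\end{corollary}

\begin{remark}
For fixed $f$ both $m_I$ and $v_I$ tend to $f$. By Remark~\ref{suff}, Theorem~\ref{main} therefore contains Theorem~3.1 of \cite{FBP}, with second moments in place of fourth moments and with arbitrary ratios of group sizes. Like every permutation test, the corrected test also keeps its level in finite samples when the pooled observations are exchangeable.
\end{remark}

\begin{remark}
Parts (c) and (d) describe the pattern in the first two rows of Table~\ref{tab}. In the first row $x_i=45/31$, $m=14x_i$ and $v=14x_i^3$. Thus $G_V$ assigns the $\chi^2$-test a level of about $0.32$, against the simulated $0.37$ and the value $0.05$ from fixed-dimension theory.
\end{remark}

\section{Sharpness of the Conditions}\label{sharp}

The range $f=o(n^{2/3})$ cannot be enlarged for the uncorrected test, even with normal data and equal sample sizes.

\begin{proposition}\label{dim}
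Let $a=2$, $n_1=n_2=n$, $t_1=t_2=f\le\gamma n$ and $H=(I,-I)$. Let the data be centered normal with $V_1=I$ and $V_2=\sigma^2I$, where $\sigma^2\ne1$ is fixed. If $n\to\infty$ and $f^{3/2}/n\to\beta\in[0,\infty]$, the level of the permutation test based on $Q_N$ tends to
\[
1-\Phi\Big(\Phi^{-1}(1-\alpha)-\frac{\beta}{\sqrt8}\Big(\frac{1-\sigma^2}{1+\sigma^2}\Big)^2\Big).
\]
\end{proposition}

Nor can the third moments in Remark~\ref{suff} be replaced by moments of lower order.

\begin{proposition}\label{mom}
For every $p\in(2,3)$ there are designs satisfying (1) and i.i.d.\ observations $Y_{iks}$, with bounded $p$th absolute moments and variances tending to one, such that
$\sup_u|P(Q_N^\pi\le u\mid Y)-G_I(u)|\to1$ in probability.
\end{proposition}

\section{Conclusions and Discussion}\label{dis}

Permuting all observations asymptotically reproduces the distribution that the WTS would have for independent standard normal data. This distribution includes the inflation caused by estimating many covariances, which the $\chi^2$ approximation ignores. It does not reflect how unequal covariance matrices redistribute the degrees of freedom $d_i$. That effect appears at $f\asymp n^{2/3}$, and the corrected statistic removes it.

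We have not treated $r_i/n_i\to1$, a growing number of groups, rates of convergence or power, and the corrected test has not been simulated here. Proposition~\ref{mom} concerns the class of all designs. Particular designs may allow fewer moments, as \cite{LPZ} suggests.

\section{Proofs}\label{proofs}

Theorems~\ref{null} and \ref{main} are proved together. The main obstacle is that the permuted observations of one subject are determined, up to order, by those of all the others. We therefore set aside a fraction $K/\sqrt f$ of the subjects. This makes any two of the remaining subjects conditionally independent and nearly centered. We prove a central limit theorem with error $O(1/K)$ for the remaining subjects, and then show that the choice of $K$ does not matter.

\subsection{Preliminaries}

The matrix $A_i$ in \eqref{fp} is similar to a positive semidefinite contraction of rank $r_i$. Hence Brouwer's theorem gives a solution in $\prod_i[0,r_i]$. Equivalently,
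\begin{equation}\label{fp2}
x_i=1+n_i^{-1}\tr W_i\Big(\sum_jW_j/x_j\Big)^{-1},
\end{equation}
and $1\le x_i\le1/(1-\gamma)$. The trace is increasing and homogeneous of degree one in $x$. If another solution $\tilde x$ had $q=\max_i\tilde x_i/x_i>1$, a maximizing index would give $qx_i\le1+q(x_i-1)$, which is false. This proves uniqueness.

By passing to subsequences we may assume that $f$ is constant or $f\to\infty$. In the permutation case we may also treat the $z_s$ as deterministic, with $\ell:=\hat\ell=o(f^{-1/2})$. Since $H\one=0$, standardizing the pooled data does not change the statistics. In this case we put $\mu_i=0$ and $V_i=I$.

Multiplying $H$ by an invertible matrix, we arrange that $\sum_iW_i=I$. This leaves the statistics unchanged whenever $\hat W$ is invertible, which will be shown to have probability tending to one.

From now on $i,j$ denote groups and $k,l\in\{1,\dots,N\}$ denote subjects, which we call \emph{rows}. A group quantity with index $k$ refers to the group of row $k$. Put
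\[
\omega_k=1/n_k,\qquad X_k=\sqrt{\omega_k}\,L_k\xi_k,\qquad S_i=\sum_{k\in i}X_k,\qquad M_i=\sum_{k\in i}X_kX_k',\qquad M=\sum_iM_i .
\]
Then $\sum_k\omega_k=a$, $f\omega_k=O(1)$, $\|L_i\|\le1$ and
\begin{equation}\label{What}
H\bar Y=\sum_iS_i,\qquad (1-1/n_i)\hat W_i=M_i-S_iS_i'/n_i .
\end{equation}
In the permutation case $\xi_k=O_kZ_k$, where $Z_k$ is the $k$th row of permuted values and $O_i$ has orthonormal rows.

\begin{lemma}\label{urn}
Let $Z=(Z_1,\dots,Z_t)'$ be drawn without replacement from $\nu\ge4$ numbers with mean $\bar z$ and raw moments $m_2,m_4$. Then
\[
EZZ'=(m_2-m_{11})I+m_{11}\one\one',\qquad m_{11}=\frac{\nu\bar z^2-m_2}{\nu-1},\qquad \|EZZ'\|\le2m_2+t\bar z^2 .
\]
If $\bar z=0$, then $\Var(Z'AZ)\le Cm_4\|A\|_F^2$.
\end{lemma}

\begin{proof}
The first line is a direct computation. Applied to the centered squares, it bounds the variance of the diagonal part of $Z'AZ$ by $2m_4\|A\|_F^2$. For $\bar z=0$, averaging over the last draw gives
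\[
|EZ_1^2Z_2Z_3|\le\frac{2m_4}{\nu-2},\qquad |EZ_1Z_2Z_3Z_4|\le\frac{6m_4}{(\nu-2)(\nu-3)}.
\]
In the square of the off-diagonal part, the coefficients of terms with two, three and four distinct indices have absolute sums at most $C\|A\|_F^2$, $Ct\|A\|_F^2$ and $t^2\|A\|_F^2$. Since $t\le\nu$, the claim follows.
\end{proof}

\subsection{Constant number of contrasts}

For independent rows, (2) gives $E\min(|\xi|^2,|\xi|^4/n)\to0$. This is Lindeberg's condition, so $\sum_iS_i\Rightarrow N(0,I)$ and $M_i-W_i\to0$ in probability.

In the permutation case let $|u|=1$. Then $u'\sum_iS_i=\sum_sw_sz_{\pi(s)}$ with $\sum w_s=0$, $\sum w_s^2=1$ and $w_s^2\le1/n$. We have $\max_sz_s^2=o(\tN)$ and, for each $\epsilon>0$,
\[
\tN^{-1}\sum_{s,s'}w_s^2z_{s'}^2\,1\{|w_sz_{s'}|>\epsilon\}\le\max(1,\epsilon^{-2})\,\ell\to0 .
\]
These are the conditions of H\'ajek's combinatorial central limit theorem \cite{Ha}, so again $\sum_iS_i\Rightarrow N(0,I)$.

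Moreover $u'M_iu=Z'AZ$, where $Z$ is the whole permuted vector, $A\ge0$, $\tr A=u'W_iu$, and both $\|A\|$ and $\|A\|_F^2$ are at most $1/n$. Split the $z_s$ at modulus $\sqrt n$ and center both parts. By Lemma~\ref{urn}, the quadratic form of the large part has mean $O(\ell)$, that of the small part has variance $O(\ell)$, and $EZ'AZ=\tr A+O(1/n)$. Hence $M_i-W_i\to0$ in probability.

In both cases $E|S_i|^2=O(1)$. So $\hat W\to I$ and $Q_N\Rightarrow\chi^2_f$, while $m,v,\hat m,\hat v\to f$. This proves both theorems for constant $f$. \emph{In the rest of their proof, $f\to\infty$.}

\subsection{Conditionally independent rows}

An event is \emph{rare} if its probability is $O(f^{-p})$ for every $p$. We use three generic symbols for nonnegative random variables:
\begin{itemize}
\item $b$ is \emph{tame}, that is, bounded in every $L^p$, $p<\infty$;
\item $b_0$ is \emph{regular}, that is, tame and bounded by a constant outside a rare event;
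\item $\sm$ is tame and tends to zero in probability, hence in every $L^p$.
\end{itemize}
All bounds are uniform in the row indices.

Let $\delta$ be a constant in $(0,1)$, or $\delta=K/\sqrt f$ with $K>0$ fixed. The last $\lceil\delta n_i\rceil$ rows of each group are \emph{reserved}, and the others are \emph{active}. Constants may depend on $K$, but as $N\to\infty$ they are uniform over $K\ge1$. Note that $\ell/\delta\to0$.

\begin{lemma}\label{pair}
For active rows $k\ne l$ there are a $\sigma$-field $\cF$, with respect to which all other active rows are measurable, and decompositions $\xi=\xi^\circ+\xi^\sharp$ of the two rows, such that $(\xi_k^\circ,\xi_k^\sharp)$ and $(\xi_l^\circ,\xi_l^\sharp)$ are independent given $\cF$. With $E_*=E(\cdot\mid\cF)$ and $\Delta_k=E_*\xi_k\xi_k'-I$,
\begin{gather}
\|\Delta_k\|\le C\ell/\delta+b/\sqrt f,\qquad E\|\Delta_k\|_1=o(\sqrt f),\qquad |E_*\xi_k|^2\le b\,\omega_k/\delta,\label{R1}\\
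\|E_*\xi_k^\sharp\xi_k^{\sharp\prime}\|\le\lambda_k,\qquad \Var_*(\xi_k^{\circ\prime}A\xi_k^\circ)\le n\lambda_k\|A\|_F^2,\label{R2}
\end{gather}
and likewise for $l$. Here $\lambda_k=C\lambda_k'+(1+b)/f$, where
\[
0\le\lambda_k'\le3\ell/\delta,\qquad E\lambda_k'=\ell,\qquad E\lambda_k'\lambda_l'\le\ell^2 .
\]
All this remains true if each active $\xi_k$ is replaced by $\xi_k1\{|\xi_k|^2\le n_kf\}$. With probability tending to one, this replacement changes no row.
\end{lemma}

\begin{proof}
For independent rows, let $\cF$ be generated by the other rows and take $\lambda_k'=\ell$.

In the permutation case split the reserved positions into two halves. The \emph{urn} of row $k$ is the set of observations placed in row $k$ or in the first half. The urn of row $l$ is defined with the second half. Let $\cF$ be generated by the two urns and the other active rows. Given $\cF$, the two rows are independent samples without replacement from their urns.

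Each urn is a simple random sample of size $\nu\ge\delta\tN/3$, and $\tN\ge\max(nf,n_kt_k)$. Let $\lambda_k'$ be the urn average of $\min(z^2,z^4/n)$. It has the stated properties, because the two urns are disjoint.

By Hoeffding's comparison with sampling with replacement \cite{Ho} and Bernstein's inequality, the urn average of a function bounded by $B$ with second moment $\sigma^2$ is within $C_p(\sigma/\sqrt\nu+B/\nu)$ of its mean in $L^p$. In $L^2$ it is within $\sigma/\sqrt\nu$. We use this twice, with the notation of Lemma~\ref{urn} for the urn. First, $\max z_s^2\le n+\tN\ell=O(\nu)$, so $\nu\bar z^2$ is tame. Second, the function $z^21\{z^2\le n\}$ has $B\le n$ and $\sigma^2\le n\ell$. The deviation of its urn average is therefore at most $b/\sqrt f$, and it is $o(f^{-1/2})$ in $L^2$. Consequently
\[
|m_2-1|\le C\ell/\delta+b/\sqrt f,\qquad E|m_2-1|=o(f^{-1/2}),\qquad t_k(\bar z^2+|m_{11}|)\le b\,\omega_k/\delta .
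\]
Since $\omega_k/\delta=O(f^{-1/2})$, Lemma~\ref{urn} gives \eqref{R1}.

Let $Z_k^\sharp$ consist of the values $z1\{z^2>n\}$, centered at their urn average, and put $\xi_k^\sharp=O_kZ_k^\sharp$. Then $Z_k-Z_k^\sharp$ is $\bar z\one$ plus a sample from centered numbers with fourth moment at most $16n\lambda_k'$. By Lemma~\ref{urn}, the two quantities in \eqref{R2} are at most $2\lambda_k'$ and $C(n\lambda_k'+m_2t_k\bar z^2)\|A\|_F^2$. This proves \eqref{R2}.

In either case let $\mathcal B=\{|\xi_k|^2>n_kf\}$. Apply Markov's inequality to $|\xi_k^\sharp|^2$ and $|\xi_k^\circ|^4$. After enlarging $b$ in $\lambda_k$, this gives $P_*(\mathcal B)\le C\lambda_k\omega_k$, and $\sum_k\omega_kE\lambda_k\to0$. For $|u|=1$,
\[
E_*(u'\xi_k)^21_{\mathcal B}\le2\lambda_k+2(n\lambda_k+b)^{1/2}P_*(\mathcal B)^{1/2}\le C\lambda_k .
\]
Hence also $|E_*\xi_k1_{\mathcal B}|^2\le C\lambda_k^2\omega_k$. Subtracting $\xi_k1_{\mathcal B}$ from $\xi_k^\sharp$ thus preserves all the bounds.
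\end{proof}

Active rows are henceforth truncated, so that $|X_k|^2\le f$. When only one row $k$ is considered, we choose any other active row $l$ and adjoin $\xi_l$ to $\cF$. This does not change the conditional law of row $k$.

The next proof uses the barrier method of \cite{BSS,SV}, with backward moves of the barrier as in Chafa\"i and Tikhomirov \cite{CT}.

\begin{lemma}\label{barrier}
Let $n_i'=\lfloor(1+\gamma)n_i/2\rfloor$. There is $c_0>0$ such that, for any fixed set of $n_i'$ rows of group $i$, the inequality $\sum\xi_k\xi_k'\ge c_0n_iI$ fails only on a rare event.
\end{lemma}

\begin{proof}
Assume $r_i\ge1$. By exchangeability we may take the rows that are active for $\delta=(1-\gamma)/2$. Eventually $r_i/n_i'\le\gamma'$ for a constant $\gamma'<1$. Put $C_1=2/(1-\gamma')$ and $\phi=C_1r_i/n_i'$, so that $1+\phi\le C_1-1$. Let $\kappa=Cn(\ell+f^{-3/4})$, which tends to infinity, and choose sequences with $\kappa\ll\kappa_1\ll\kappa_2\ll n/\sqrt f$.

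Start with $B=0$ and $\beta=-r_i/\phi$. We add the rows to $B$ one at a time and move $\beta$ so that $B>\beta I$ and the potential $\tr(B-\beta I)^{-1}$, initially $\phi$, never increases.

Before adding a row, lower $\beta$ by $\kappa_2$ if $\lambda_{\min}(B)-\beta<\kappa_2$. Each such move reduces the potential by at least $1/(2\kappa_2)$. Together these moves therefore lower $\beta$ by at most $2\kappa_2^2\phi=o(n_i)$.

Now $R=(B-\beta I)^{-1}$ has norm at most $1/\kappa_2$. For the next row $\xi$ put $q=\xi'R^2\xi/\tr R^2$, $h=\xi'R\xi$ and $\epsilon=\kappa_1/\kappa_2$. Add $\xi\xi'$ to $B$ and raise $\beta$ by
\[
s=(1-\epsilon)^2\min(\kappa_1,q)/(1+h).
\]
Raising $\beta$ increases the potential by at most $s\tr R^2/(1-\epsilon)$. By the Sherman--Morrison formula, adding $\xi\xi'$ then decreases it by at least $(1-\epsilon)q\tr R^2/(1+h)$. So the step is admissible.

Outside a rare event in $\cF$ we have $\|\Delta\|=o(1)$ and $n\lambda\le\kappa$. Define $q^\circ,h^\circ,h^\sharp$ from $\xi^\circ$ and $\xi^\sharp$, and let $w=\min(\kappa_1,q,q^\circ)$. Since $E_*q\to1$, $E_*|q-q^\circ|\to0$ and $\Var_*q^\circ\le\kappa\ll\kappa_1$, we get $E_*w\to1$. Furthermore
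\[
\Cov_*(q^\circ,h^\circ)\le\kappa\frac{\|R^2\|_F\|R\|_F}{\tr R^2}\le\frac{\kappa}{\kappa_2}\to0,\qquad E_*wh^\sharp\le\kappa_1\lambda\phi\to0 .
\]
Thus $E_*wh\le\phi+o(1)$. By Cauchy--Schwarz,
\[
E_*s\ge(1-\epsilon)^2\frac{(E_*w)^2}{E_*w(1+h)}\ge\frac1{C_1-1}-o(1).
\]

Let $\bar s_k$ be the mean of the $k$th step $s_k$ given the earlier rows, and fix a small $\theta>0$. Markov's inequality, applied to the sum of the conditional probabilities of the exceptional events, gives $\sum\bar s_k\ge n_i'(1/(C_1-1)-\theta)$ outside a rare event. Since $0\le s_k\le\kappa_1$, the process $\exp\{(\theta/\kappa_1)\sum((1-\theta)\bar s_k-s_k)\}$ is a supermartingale. Hence $\sum s_k\ge(1-\theta)\sum\bar s_k-\theta n_i'$, except with probability $\exp(-\theta^2n_i'/\kappa_1)\le e^{-\sqrt f}$. The barrier started at $-n_i'/C_1$, so for small $\theta$ it ends above $c_0n_i$.
\end{proof}

From now on $\delta=K/\sqrt f$. Number the active rows $1,\dots,N'$ in any order, followed by the reserved rows, and put
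\[
\Sigma_k=\omega_kW_k,\qquad M(k)=\sum_{l\le k}X_lX_l'+\sum_{l>k}\Sigma_l/x_l\qquad(0\le k\le N').
\]
The inverse of $M(k)$ has regular norm, also after deleting one or two active summands. Indeed, the reserved summands bound this norm by $C/\delta$. Moreover each group contributes either a fixed fraction of deterministic summands or at least $n_i'$ random ones, to which Lemma~\ref{barrier} applies.

Fix bounded deterministic group weights $c_1,\dots,c_a$, which may depend on $N$. For any fixed set of active rows,
\begin{equation}\label{Sb}
\Big|\sum c_kX_k\Big|^2\le bf .
\end{equation}
To see this, subtract the means given the earlier rows. By \eqref{R1} they sum to $O(\delta^{-1/2})$ in every $L^p$. The Rosenthal inequality for martingales in Hilbert space \cite{Pi} bounds the $L^p$ norm of the remainder by $C_p$ times those of the conditional square function and of the largest jump. Both are $O(\sqrt f)$.

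\subsection{Estimates for one row}

Below, $\lesssim$ means an inequality up to a tame factor. Put $\varepsilon_k=\sqrt f\lambda_k$. By Lemma~\ref{pair},
\begin{equation}\label{eps}
\omega_k\le C\lambda_k,\qquad \lambda_k=\sm,\qquad E\varepsilon_k\to0,\qquad E\varepsilon_k\varepsilon_l\to0 .
\end{equation}
The variables $\lambda_k$ and $\|\Delta_k\|$ are regular, but $\varepsilon_k$ need not be tame.

Let $R\ge0$ and $\vartheta\in\mathbb R^f$ be $\cF$-measurable, with $\|R\|$ regular and $|\vartheta|^2\lesssim f$. Dropping the row index, define for bounded real $s$
\begin{equation}\label{not}
y=R^{1/2}X,\quad h=|y|^2,\quad \eta=\frac1{1+h},\quad \zeta=\vartheta'y,\quad \rho=\sqrt\eta\,(c-\zeta),\quad \psi=e^{-\ii s\rho^2/\sqrt f}.
\end{equation}
The vector $y=y^\circ+y^\sharp$ satisfies
\[
\|E_*yy'\|\le b_0\omega,\qquad \|E_*y^\sharp y^{\sharp\prime}\|\le b_0\lambda\omega,\qquad \Var_*(y^{\circ\prime}Ay^\circ)\le b_0\lambda\omega\|A\|_F^2 .
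\]
In particular $E_*h+E_*\zeta^2\lesssim f\omega\lesssim1$.

\begin{lemma}\label{one}
\begin{itemize}
\item[(a)] If $q=y'Ay$ with $\|A\|\le1$, then $E_*\eta(q-E_*q)^2\le b_0\lambda f\omega$.
\item[(b)] $E_*\min\{(u'y)^2,(u'y)^4\}\lesssim\lambda\omega(|u|^2+|u|^4)$ for all $u$.
\item[(c)] For any random element $F$ of a Hilbert space, with tensors in Hilbert--Schmidt norm,
\begin{align*}
|E_*\,y\otimes F|^2&\lesssim\omega E_*|F|^2,\\
|E_*\,y\otimes y\otimes F|^2&\lesssim\lambda\omega E_*\big[|F|^2(1+h+|y^\sharp|^2)\big]+f\omega^2|E_*F|^2 .
\end{align*}
\item[(d)] $E_*\min(\zeta^2/\sqrt f,\zeta^4/f)\le\sm\sqrt f\omega$, and
\[
|E_*\eta\psi y|^2+|E_*\eta^2\psi y|^2\lesssim\sqrt f\omega^2(K^{-1}+\varepsilon+\sm).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $A\ge0$. The function $w=\sqrt{1+q}$ is $1$-Lipschitz both in $y$ and in $q$. Hence
\[
\Var_*w\le2E_*|y^\sharp|^2+2\Var_*(y^{\circ\prime}Ay^\circ)\le b_0\lambda f\omega .
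\]
With $\bar w=(E_*w^2)^{1/2}\le b_0$ we have $E_*(w-\bar w)^2\le2\Var_*w$. Since $\eta\le w^{-2}$, also $\eta(q-E_*q)^2\le(1+\bar w)^2(w-\bar w)^2$.

(b) The minimum is at most $C\{(u'y^\circ)^4+(u'y^\sharp)^2\}$.

(c) Cauchy--Schwarz in each coordinate of $F$ gives $|E\,T\otimes F|^2\le\|E\,TT'\|\,E|F|^2$ for any random vector $T$. This is the first bound. For the second, write
\[
y\otimes y=y^\sharp\otimes y+y^\circ\otimes y^\sharp+(y^\circ\otimes y^\circ-E_*y^\circ\otimes y^\circ)+E_*y^\circ\otimes y^\circ .
\]
Apply the same inequality with $T=y^\sharp$ in the first two terms and with $T$ equal to the bracket in the third. The last term has squared norm $\lesssim f\omega^2$.

(d) The first expectation is $\lesssim\sqrt f\omega$. By (b) with $u=f^{-1/4}\vartheta$ it is also $\lesssim\varepsilon\sqrt f\omega$. This proves the first claim. Let $\bar\eta=1/(1+E_*h)$. Each of $\eta\psi$ and $\eta^2\psi$ differs from an $\cF$-measurable number by at most
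\[
C\{|\eta-\bar\eta|+|\zeta|/\sqrt f+\min(1,\zeta^2/\sqrt f)\}.
\]
By (a) and the first claim, their conditional variances are $\lesssim\sqrt f\omega(\varepsilon+\sm)$. Apply (c) to the centered variables, and use $|E_*y|^2\lesssim\omega^2\sqrt f/K$ from \eqref{R1}.
\end{proof}

\subsection{Diagonal terms}

For active rows put $P_{kl}=X_k'M(N')^{-1}X_l$ and $p_k=d_k/n_k=1-1/x_k$.

\begin{lemma}\label{diag}
Let $R$ be the inverse of $M(k)$ without its $k$th summand. Then
\begin{equation}\label{chi}
|E_*\eta_k-1/x_k|+E_*(\eta_k-1/x_k)^2\le\omega_k\chi_k,\qquad\text{where }E\chi_k=o(\sqrt f),\quad\chi_k\lesssim f .
\end{equation}
Moreover, with sums over active rows,
\[
E\Big|\sum_{k\in j}(P_{kk}-p_k)\Big|=o(\sqrt f),\qquad E\sum_k(P_{kk}-p_k)^2=o(\sqrt f).
\]
\end{lemma}

\begin{proof}
Let $B(k)$ be either $W_j$ or the sum of those summands of $M(k)$ that belong to group $j$. Put
\[
F(k)=\tr B(k)M(k)^{-1},\qquad e(k)=\sum_j\big|\tr W_j\{M(k)^{-1}-M(0)^{-1}\}\big| .
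\]
Let $\iota\in\{0,1\}$ indicate whether $B(k)$ contains the $k$th summand, and let $B$ be $B(k)$ without that summand. Put $A=\iota I-R^{1/2}BR^{1/2}$, which has regular norm, and $q=y'Ay$. Let $\tilde q$ and $\tilde h$ be the values of $q$ and $h$ when $X_kX_k'$ is replaced by $\Sigma_k$. The Sherman--Morrison formula, the resolvent identity and \eqref{fp2} give
\begin{gather*}
F(k)=\tr BR+\eta q,\qquad F(k-1)=\tr BR+\tilde q/x_k+O(b_0f\omega_k^2),\\
|1+\tilde h-x_k|\le\omega_ke(k-1)+b_0f\omega_k^2 .
\end{gather*}
Since $|\tilde q|\le b_0$, it follows that
\begin{equation}\label{incr}
F(k)-F(k-1)=u_k+O\big(b_0\omega_k(e(k-1)+1)\big),\qquad u_k=\eta q-\frac{\tilde q}{1+\tilde h}.
\end{equation}

The conditional means $\bar q,\bar h$ differ from $\tilde q,\tilde h$ by at most $b_0\omega_k\|\Delta_k\|_1$, which is regular. Put $\bar\eta=1/(1+\bar h)$ and $T=q-\bar q-\bar\eta\bar q(h-\bar h)$. Then
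\[
\eta q-\bar\eta\bar q=\eta T,\qquad E_*\eta T=-\bar\eta\,E_*\eta(h-\bar h)T .
\]
Lemma~\ref{one}(a) now yields
\begin{equation}\label{u}
|E_*u_k|+E_*u_k^2\le b_0\omega_k(\lambda_kf+\|\Delta_k\|_1).
\end{equation}
The right side has expectation $\omega_k\,o(\sqrt f)$, because $b_0$ is regular and the bracket is $\lesssim f$. The $u_k$ are adapted to the sequence of rows. Splitting them into predictable parts and martingale differences gives $\max_kE|\sum_{l\le k}u_l|=o(\sqrt f)$.

Take $B(k)=W_j$ and sum over $j$. Since $e(k)\le b_0f$, \eqref{incr} gives
\[
Ee(k)\le o(\sqrt f)+C\sum_{l\le k}\omega_lEe(l-1).
\]
As $\sum\omega_l=a$, Gronwall's inequality shows $\max_kEe(k)=o(\sqrt f)$. The bound \eqref{u} also holds for $q=h$, and \eqref{chi} follows.

For the other choice of $B(k)$ we have $F(0)=d_j$, so \eqref{incr} gives $E|F(N')-d_j|=o(\sqrt f)$. The reserved summands contribute $\sum p_k$, over the reserved rows of group $j$, to $F(N')$, with error at most $e(N')$. This proves the bound for $\sum(P_{kk}-p_k)$. Finally, if row $k$ is placed last among the active rows, then $P_{kk}-p_k=1/x_k-\eta_k$. So the last claim follows from \eqref{chi}.
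\end{proof}

\subsection{Off-diagonal terms}

With sums over active rows, put
\[
U_K=\sum_{k,l}c_kc_lP_{kl},\qquad T_K=\frac{U_K-\sum_kc_k^2p_k}{\sqrt f},\qquad \sigma_K^2=\frac2f\sum_{k\ne l}c_k^2c_l^2P_{kl}^2 .
\]
We use the characteristic function form of Stein's method \cite{Ti}. A rank-two inversion formula like \eqref{two} below is also used in \cite{LPZ}, to bound a bias from below.

\begin{lemma}\label{stein}
For $K\ge1$, uniformly for bounded $s$,
\[
E\,T_Ke^{\ii sT_K}=\ii s\,E\,\sigma_K^2e^{\ii sT_K}+O(1/K)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $k\ne l$. Let $R$ be the inverse of $M(N')$ without these two summands. Let $\vartheta$ be $R^{1/2}$ times the weighted sum of the other active rows, so that $|\vartheta|^2\lesssim f$ by \eqref{Sb}. Use the notation \eqref{not} and put $g=\sqrt{\eta_k\eta_l}\,y_k'y_l$. Woodbury's formula gives
\begin{equation}\label{two}
P_{kl}=\frac{g\sqrt{\eta_k\eta_l}}{1-g^2},\qquad U_K=|\vartheta|^2+c_k^2+c_l^2-\rho_k^2-\rho_l^2+\Xi,\qquad \Xi=\frac{2g\rho_k\rho_l-g^2(\rho_k^2+\rho_l^2)}{1-g^2}.
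\end{equation}
Here $1-g^2\ge(1+h_k+h_l)\eta_k\eta_l\ge\sqrt{\eta_k\eta_l}$, so $|P_{kl}|\le|g|<1$. Up to an $\cF$-measurable factor of modulus one, $e^{\ii sT_K}$ equals $\psi_k\psi_le^{\ii s\Xi/\sqrt f}$.

Put $\Theta=\sqrt f\omega_k\omega_l$, and call a term \emph{negligible} if its $L^1$ norm is $o(\Theta)$. By \eqref{eps} and Cauchy--Schwarz, this is the case for any term $\lesssim\Theta(\sqrt{\varepsilon_k\varepsilon_l}+\sqrt{\varepsilon_k}+\sqrt{\varepsilon_l}+\sm)$.

\emph{Step 1: remainders.} We show that
\[
\mathcal R=g^4+g^2\rho_k^2\rho_l^2/f+|g|^3(\rho_k^2+\rho_l^2)/\sqrt f
\]
is negligible. Let $u=\sqrt{\eta_k}\,y_k$. Then $|u|^2\le\min(1,h_k)$ and $g^2\le\min\{1,(u'y_l)^2\}$. By Lemma~\ref{one}(b), the integrals of $g^2$, $g^4$ and hence $|g|^3$ over row $l$ are $\lesssim\omega_l|u|^2$, $\lambda_l\omega_l|u|^2$ and $\sqrt{\lambda_l}\,\omega_l|u|^2$. By symmetry,
\[
E_*g^4\lesssim\min(\lambda_k,\lambda_l)f\omega_k\omega_l\le\Theta\sqrt{\varepsilon_k\varepsilon_l}.
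\]
Let $\Gamma_k=E_*\rho_k^2\eta_ky_ky_k'$. Then $\tr\Gamma_k\lesssim E_*(h_k+\zeta_k^2)\lesssim f\omega_k$, which gives $E_*|g|^3\rho_k^2/\sqrt f\lesssim\Theta\sqrt{\lambda_l}$. For unit vectors $u_1,u_2$, Lemma~\ref{one}(b) gives $E_*\eta_k^2(u_1'y_k)^2(u_2'y_k)^2\lesssim\lambda_k\omega_k$. So $\|\Gamma_k\|\lesssim\omega_k+f\lambda_k\omega_k$ and $\|\Gamma_k\|_F^2\lesssim\lambda_kf^2\omega_k^2$. Therefore
\[
E_*g^2\rho_k^2\rho_l^2/f=\tr(\Gamma_k\Gamma_l)/f\lesssim\Theta\sqrt{\varepsilon_k\varepsilon_l}.
\]

\emph{Step 2: expansion.} We have
\begin{align}
P_{kl}e^{\ii s\Xi/\sqrt f}&=\eta_k\eta_l\,y_k'y_l+\eta_k^2\eta_l^2(y_k'y_l)^3\notag\\
&\quad+\frac{2\ii s}{\sqrt f}\,\eta_k^2\eta_l^2(y_k'y_l)^2(c_k-\zeta_k)(c_l-\zeta_l)+O(\mathcal R),\label{ex1}\\
P_{kl}^2e^{\ii s\Xi/\sqrt f}&=\eta_k^2\eta_l^2(y_k'y_l)^2+O(\mathcal R).\label{ex2}
\end{align}
For $|g|\le1/2$ this follows from Taylor's formula and $\Xi=2g\rho_k\rho_l+O(g^2(\rho_k^2+\rho_l^2))$. For $|g|>1/2$ every term is $O(\mathcal R)$. We multiply \eqref{ex1} by $\psi_k\psi_l$ and apply $E_*$. Each main term then factorizes, by conditional independence.

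\emph{Step 3: the first two terms.} By Lemma~\ref{one}(d), the first term contributes
\[
\lesssim\Theta\,(K^{-1/2}+\sqrt{\varepsilon_k}+\sm)(K^{-1/2}+\sqrt{\varepsilon_l}+\sm),
\]
with $L^1$ norm $\Theta(O(1/K)+o(1))$. Lemma~\ref{one}(c) with $F=\eta^2\psi y$ gives $|E_*\eta^2\psi\,y^{\otimes3}|^2\lesssim\lambda f\omega^2$. So the second term contributes $\lesssim\Theta\sqrt{\varepsilon_k\varepsilon_l}$.

\emph{Step 4: the third term.} It contributes
\[
\frac{2\ii s}{\sqrt f}\tr\big[(c_kB_k-\tilde B_k)(c_lB_l-\tilde B_l)\big],\qquad B=E_*\eta^2\psi\,yy',\qquad \tilde B=E_*\eta^2\psi\zeta\,yy' .
\]
By the first bound in Lemma~\ref{one}(c), both matrices have squared Frobenius norm $\lesssim f\omega^2$. Apply the second bound with $F=\eta^2\psi\zeta$. Since $\eta\zeta^2\lesssim f$, we have $|F|^2(1+h+|y^\sharp|^2)\lesssim\zeta^2+f|y^\sharp|^2$. By Lemma~\ref{one}(d), $|E_*F|^2\lesssim(1+\varepsilon)/\sqrt f$. Hence
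\[
\|\tilde B\|_F^2\lesssim f\omega^2\big(\lambda+\varepsilon^2+(1+\varepsilon)/\sqrt f\big).
\]
The bracket tends to zero in probability. Together the two bounds give $\|\tilde B\|_F\le\sm\sqrt f\omega$, so all terms containing $\tilde B$ are negligible.

By \eqref{ex2} we conclude that
\[
E\,P_{kl}e^{\ii sT_K}=\frac{2\ii s}{\sqrt f}\,c_kc_l\,E\,P_{kl}^2e^{\ii sT_K}+\Theta\,(O(1/K)+o(1)).
\]
Multiply by $c_kc_l/\sqrt f$ and sum over $k\ne l$, using $\sum\omega_k=a$. The diagonal part of $T_K$ tends to zero in $L^1$ by Lemma~\ref{diag}.
\end{proof}

\subsection{Restoring the reserved rows}

For the full data put
\[
U(c)=\Big(\sum_ic_iS_i\Big)'M^{-1}\Big(\sum_ic_iS_i\Big),\qquad \mathcal E(c)=U(c)-\sum_ic_i^2d_i .
\]

\begin{lemma}\label{restore}
For every fixed $K>0$, $\mathcal E(c)/\sqrt f-T_K\to0$ in probability.
\end{lemma}

\begin{proof}
We first show that $T_{K'}-T_K\to0$ in probability for fixed $K'<K$. Work with $\delta=K'/\sqrt f$, and place the rows that are active for $K$ first. Let $S(k)=\sum_{l\le k}c_lX_l$. Then $\sqrt f(T_{K'}-T_K)$ is the sum, over the remaining active rows, of
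\[
w_k=S(k)'M(k)^{-1}S(k)-S(k-1)'M(k-1)^{-1}S(k-1)-c_k^2p_k .
\]
These rows have $\sum\omega_k=O(f^{-1/2})$. Take $R$ as in Lemma~\ref{diag} and $\vartheta=R^{1/2}S(k-1)$. Dropping the index, the Sherman--Morrison formula and the resolvent identity give
\[
w=c^2(1/x-\eta)+2c\eta\zeta-\eta\zeta^2+E_*\zeta^2/x+O\big(bf\omega(\omega+\|\Delta\|)\big),
\]
with an $\cF$-measurable error term.

By \eqref{chi}, and by Lemma~\ref{one}(d) with $s=0$, the first two terms have conditional means of modulus at most $\sm f\omega$. Next, $E_*|\eta-1/x|\zeta^2\lesssim f\omega$. Splitting at $\zeta^2=\sqrt f$ and using Lemma~\ref{one}(d) and Cauchy--Schwarz bounds the same expectation by
\[
\sm f\omega+(\omega\chi)^{1/2}(\sm f^{3/2}\omega)^{1/2}=o_P(f\omega).
\]
Hence $|E_*w|\le\sm f\omega$. The same lemmas give $E_*\min(|w|/\sqrt f,w^2/f)\le\sm\sqrt f\omega$. Thus $|E_*e^{\ii sw/\sqrt f}-1|\le\sm\sqrt f\omega$ for each $s$. Telescoping gives
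\[
|Ee^{\ii s(T_{K'}-T_K)}-1|\le o(1)\sqrt f\sum\omega_k\to0 .
\]

It remains to let $K'$ tend to zero. Let $M_{\rm a},S_{\rm a}$ be the sums of $X_kX_k'$ and of $c_kX_k$ over the active rows, and $M_{\rm r},S_{\rm r}$ those over the reserved rows. Put $\theta=M_{\rm a}^{-1}S_{\rm a}$ and $U_{\rm a}=\theta'S_{\rm a}$. The formula $S'M^{-1}S=\max_u(2u'S-u'Mu)$ gives
\[
-C\delta|\theta|^2\le U_{K'}-U_{\rm a}\le0,\qquad -\theta'M_{\rm r}\theta\le U(c)-U_{\rm a}-2\theta'S_{\rm r}\le S_{\rm r}'M_{\rm a}^{-1}S_{\rm r}.
\]
Here $\|M_{\rm a}^{-1}\|=O_P(1)$ and $|\theta|^2=O_P(f)$. Given the active rows, the stacked reserved vectors $\xi_k$ have a second moment matrix whose norm has expectation at most $3$, by independence or by Lemma~\ref{urn}. Therefore
\begin{equation}\label{res}
(\theta'S_{\rm r})^2+\theta'M_{\rm r}\theta+|S_{\rm r}|^2+\tr M_{\rm r}=O_P(\delta f)=O_P(K'\sqrt f).
\end{equation}
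As $N\to\infty$ these bounds are uniform in $K'$, by Lemma~\ref{barrier} and because $E|S_{\rm a}|^2\le Cf$ for the untruncated rows. So $\mathcal E(c)/\sqrt f-T_{K'}=O_P(K')+o_P(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{null} and \ref{main}}

\emph{Traces.} Put $\bar d_i=\tr M^{-1}M_i$ and $\bar\tau_{ij}=\tr M^{-1}M_iM^{-1}M_j$. Consider the convex set of matrices with $B_i\ge0$, $B\ge\sum_iB_i$ and $B\ge I/C$. Differentiation shows that $\tr B^{-1}B_i$ and $\tr B^{-1}B_iB^{-1}B_j$ are Lipschitz on this set for the trace norm, with constants depending only on $C$. By \eqref{res}, with sums over active rows,
\begin{equation}\label{tr}
\bar d_i=\sum_{k\in i}P_{kk}+O_P(K\sqrt f),\qquad \bar\tau_{ij}=\sum_{k\in i,\,l\in j}P_{kl}^2+O_P(K\sqrt f).
\end{equation}
Using Lemma~\ref{diag} and letting $K\to0$, we obtain
\begin{equation}\label{d}
\bar d_i=d_i+o_P(\sqrt f).
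\end{equation}

For fixed $\theta\in\mathbb R^a$, multiply $M_j$ and $W_j$ by $e^{\theta_j}$. This leaves the $\xi_k$ unchanged, so \eqref{d} holds for the resulting functions $\bar d_i(\theta)$ and $d_i(\theta)$. The Jacobian of $\bar d$ is $\diag(\bar d_i)-\bar\tau$, and its second derivatives are $O(f)$.

To differentiate $d$, put $u_j=\theta_j-\log x_j$. By \eqref{fp}, $\partial d/\partial u=\cL$ and $\partial\theta/\partial u=I+D\cL$. The latter matrix has nonpositive off-diagonal entries and row sums one, so its inverse exists and is a stochastic matrix. Hence $d$ has Jacobian $\cL(I+D\cL)^{-1}=\diag(d_i)-\tau$. Its second derivatives are $O(f)$, since $\cL$ and its derivatives are $O(f)$, while $D$ and its derivatives are $O(1/n)$. Comparing difference quotients, and letting the step tend to zero after $N\to\infty$, gives
\begin{equation}\label{tau}
\bar\tau_{ij}=\tau_{ij}+o_P(f).
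\end{equation}

\emph{Normal limit.} The variable $\sigma_K^2$ is bounded, since $\sum P_{kl}^2\le f$. By \eqref{tr}, \eqref{tau} and Lemma~\ref{diag}, it equals $\sigma^2(c)+o_P(1)$, where
\[
\sigma^2(c)=\frac2f\Big(\sum_{i,j}c_i^2c_j^2\tau_{ij}-\sum_ic_i^4d_i^2/n_i\Big).
\]
By Lemma~\ref{stein}, the characteristic function $\varphi$ of $T_K$ satisfies $\varphi'(s)=-s\sigma^2(c)\varphi(s)+O(1/K)+o(1)$ on bounded intervals. Integrate, apply Lemma~\ref{restore}, and let $K\to\infty$. This gives
\begin{equation}\label{clt}
E\exp\big(\ii s\,\mathcal E(c)/\sqrt f\big)-\exp(-\sigma^2(c)s^2/2)\to0 .
\end{equation}
By polarization, the coefficients of the quadratic form $\mathcal E$ are $O_P(\sqrt f)$.

\emph{Centering within groups.} It follows that the matrix $(S_i'M^{-1}S_j/\sqrt{n_in_j})_{i,j}$ equals $\diag(d_i/n_i)+o_P(1)$. By \eqref{What}, $\hat W\ge(1-\gamma-o_P(1))M$, so $\|\hat W^{-1}\|=O_P(1)$. Also $\|\hat W_i-M_i\|_1=O_P(f/n)$. The Lipschitz property transfers \eqref{d} and \eqref{tau} to $\hat d_i$ and $\hat\tau_{ij}$, whence
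\[
\hat m=m+o_P(\sqrt f),\qquad \hat v=v+o_P(f).
\]
For invertible $\hat W$ we have $\hat\tau_{ij}\ge0$, $\hat\tau_{ii}\ge\hat d_i^2/n_i$ and $\sum\hat\tau_{ij}=f$. So $Cf\ge\hat v\ge f-\sum\hat d_i^2/n_i\ge(1-\gamma)f$, and $v$ is of exact order $f$.

Omitting the factors $1-1/n_i$ in \eqref{What} changes $Q_N$ by a factor $1+O(1/n)$. After this change,
\begin{align}
Q_N&=\max_u\Big\{2u'\sum_iS_i-u'Mu+\sum_i\frac{(u'S_i)^2}{n_i}\Big\}=\max_c\Big\{U(c)-\sum_in_i(c_i-1)^2\Big\}\notag\\
&=m+\max_c\Big\{\mathcal E(c)-\sum_i\frac{n_i}{x_i}(c_i-x_i)^2\Big\}=m+\mathcal E(x)+O_P(f/n).\label{Q}
\end{align}
The second equality uses $w^2/n_i=\max_{c_i}\{2(c_i-1)w-n_i(c_i-1)^2\}$. Since $\sigma^2(x)=2v/f$, \eqref{clt} shows that $(Q_N-m)/\sqrt{2v}$ and $(Q_N^c-f)/\sqrt{2f}$ tend to $N(0,1)$. So does $(\chi^2_f-f)/\sqrt{2f}$. P\'olya's theorem completes the proof of both theorems. \qed

\subsection{Proofs of the corollary and the propositions}

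\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows at once from the two theorems. Since $\sum d_i=\sum\tau_{ij}=f$ and $\tau_{ij}=O(f)$,
\begin{equation}\label{mf}
\frac{f^2}N\le m-f=\sum_i\frac{d_i^2}{n_i-d_i}\le\frac{f^2}{(1-\gamma)n},\qquad v=f+O(f^2/n).
\end{equation}
The uncorrected test is valid exactly when $\sup|G_V-G_I|\to0$. Along subsequences with bounded $f$, both this and the condition in (b) hold. For $f\to\infty$, each $G$ is uniformly close to the distribution function of $N(m,2v)$ with $v\asymp f$. This proves (b).

Part (d) and the first claim of (c) follow from \eqref{mf}. In the product case we may take both factors of full row rank. The matrices $W_i$ for $V$ and for $I$ are then related by one common congruence, which does not change $d$ or $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim}]
The case $\beta=0$ is covered by Corollary~\ref{cor}, so let $f\to\infty$. By the two theorems, the level is
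\[
1-\Phi\Big(\frac{m_I-m_V+\sqrt{2v_I}\,\Phi^{-1}(1-\alpha)}{\sqrt{2v_V}}\Big)+o(1).
\]
Equations \eqref{fp} reduce to $d_1+d_2=f$ and $d_2/d_1=\sigma^2(n-d_2)/(n-d_1)$. For identity covariance matrices, $d_1=d_2=f/2$.

If $\beta<\infty$, then $d_2/d_1\to\sigma^2$, and \eqref{mf} gives $v_V\sim v_I\sim f$ and
\[
m_V-m_I=\frac{f^2}{2n}\Big(\frac{1-\sigma^2}{1+\sigma^2}\Big)^2+o(\sqrt f).
\]
If $\beta=\infty$, then $|d_1-d_2|/f$ stays away from zero because $\sigma^2\ne1$. The function $d\mapsto d/(1-d/n)$ has second derivative at least $2/n$. Thus $m_V-m_I\ge(d_1-d_2)^2/(2n)\gg\sqrt f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mom}]
Since $p<3$, we can choose $\beta$ with $3/(2p)<\beta<1/(2p-4)$. Let $f\to\infty$ and $\Lambda=f^\beta$. Let each observation be a standard normal variable plus an independent jump, which equals $\pm\Lambda$ with probability $\Lambda^{-p}/2$ each and $0$ otherwise. The $p$th absolute moments are bounded. The variance is $1+\epsilon$, where $\epsilon=\Lambda^{2-p}\to0$ and $\epsilon\sqrt f\to\infty$.

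Take $a=2$, $n_1=2f$, $n_2=4f$ and $H=(I_f\otimes u_1',I_f\otimes u_2')$. Here $u_1$ and $u_2$ are unit vectors with entries of equal modulus and alternating signs. The vector $u_1$ has two entries, and $u_2$ has an even number of entries, at least $\Lambda^4$.

The rows are independent and symmetric. Conditioning on them up to sign gives $U(c)=\sum c_i^2\bar d_i+O_P(\sqrt f)$. Since $\bar d_i\le n_i/2$, the computation \eqref{Q} yields
\[
Q_N=\sum_i\frac{\bar d_i}{1-\bar d_i/n_i}+O_P(\sqrt f).
\]
Group 1 contains $O_P(f^2\Lambda^{-p})=o_P(\sqrt f)$ jumps. By the Sherman--Morrison formula, changing one row alters $\bar d_i$ by at most $2$. Deleting these jumps therefore alters $\bar d_i$ by $o_P(\sqrt f)$. After the deletion, each $\xi_k$ has independent coordinates with bounded fourth moments, so (2) holds with $V_1=I$ and $V_2=(1+\epsilon)I$. By \eqref{d}, $Q_N=m_V+O_P(\sqrt f)$ for these covariance matrices.

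By \eqref{fp}, $w=d_1/f\in(0,1)$ solves
\[
(1+\epsilon)w(3+w)=4(1-w)(2-w).
\]
At $\epsilon=0$ we have $w>1/2$, hence $x_1>x_2$, and $\partial w/\partial\epsilon<0$. Since $\partial m/\partial w=f(x_1^2-x_2^2)$, it follows that $m_V\le m_I-\epsilon f/C$. Thus $(Q_N-m_I)/\sqrt f\to-\infty$ in probability. The observations are i.i.d., so $Q_N^\pi$ has the same unconditional law as $Q_N$, and the claim follows.
\end{proof}

\end{document}
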